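\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\const}{\mathcal{C}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\bigO}{\mathrm{O}}
\newcommand{\intd}{\,\mathrm{d}}

\title{A Short Proof of Berry-Esseen-Type Bounds for the Wald-Confidence Intervals of Augmented Inverse Probability Weighted Estimators in Randomized Controlled Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Augmented inverse probability weighted (AIPW) estimators allow the analyst of a randomized trial to adjust for covariates with an arbitrary regression algorithm.
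Qiu (2025) bounded the coverage error of their Wald-confidence intervals, with and without cross-fitting.
I give a short, self-contained proof of both bounds.
The main step is to cut every fold in half, so that the error contributed by one half is independent of the data in the other.
The cross-fit bound then follows from the classical Berry-Esseen Theorem and moment calculations.
The non-cross-fit bound needs only Hoeffding's and Dudley's inequalities in addition, because the randomized treatments already act as random signs.
The resulting bounds are non-asymptotic, use fewer conditions, and are slightly sharper than the original ones.
\end{abstract}

\section{Introduction} \label{sec: intro}

In a randomized controlled trial (RCT), the AIPW estimator \citep{Robins1994} and its cross-fit version \citep{Chernozhukov2018} remain asymptotically normal when the outcome model is misspecified.
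They are usually reported with a Wald-confidence interval (CI) based on a plug-in variance estimator, so it matters how fast the coverage of this CI approaches its nominal level.

Several works address this question in part.
\citet{Chernozhukov2023} gave a finite-sample normal approximation for cross-fit estimators standardized by the true variance, and a separate bound for the variance estimator under a fourth moment condition.
\citet{Li2026} bounded the coverage error in stepped-wedge trials in terms of tail probabilities of the remainder and of the variance estimation error.
Sharp bounds are available for Student's statistic \citep{Bentkus1996} and for general nonlinear statistics \citep{Chen2007,Leung2023}.
The general bounds involve the change in the remainder when one observation is left out, which is hard to control for a black-box learner.

The closest work is \citet{Qiu2025}, whose main results (Theorems~1 and 3 there) give coverage rates for AIPW Wald-CIs in RCTs with and without cross-fitting.
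I am not aware of another proof of them.
The original proof goes through fourteen lemmas and two theorems on the bias of the variance estimators.
It bounds the tail of each term of the variance estimator separately and then tunes one slack variable per term, with special cases for a zero estimand and a zero critical value.
Without cross-fitting, it also relies on a deviation inequality and a local maximal inequality for empirical processes from \citet{Chernozhukov2014}.

This paper makes the following contributions.
\begin{enumerate}
\item I prove one non-asymptotic bound for the cross-fit procedure with arbitrary folds (Theorem~\ref{thm: CV}).
Both rates in Theorem~1 of \citet{Qiu2025} are special cases (Corollary~\ref{coro: CV}).
The proof uses one lemma and no exponential inequality.
\item With one more lemma, I prove a bound for the non-cross-fit procedure (Theorem~\ref{thm: nonCV}) that contains Theorem~3 of \citet{Qiu2025} (Corollary~\ref{coro: nonCV}).
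\item As a byproduct, I show that with a fixed number of folds the coverage error is at most linear in the $L_2$ error of the outcome model estimator, without any tail condition (Proposition~\ref{prop: linear}).
\end{enumerate}

Some ingredients are borrowed.
The setting and the comparison with a deterministic outcome model are from \citet{Qiu2025}.
The reduction to the probability that a linear statistic lies within a random distance of the critical value is standard; see (5.1) in \citet{Chen2007}.
Keeping a block of summands independent of part of a remainder is a classical device for U-statistics \citep[e.g.,][]{Callaert1978}.
Step~1 in the proof of Lemma~\ref{lemma: chaining} is Le Cam's square-root trick \citep[Lemma~II.33 in][]{Pollard1984}.
What I add is the use of half-folds, together with a weighted norm that combines them without a union bound.

\section{Preliminaries} \label{sec: prelim}

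Let $V_i=(X_i,A_i,Y_i)$, $i=1,\ldots,n$ with $n\geq2$, be independent copies of $V=(X,A,Y)\sim P_*$.
The treatment $A\in\{0,1\}$ has a known propensity score $\pi_*(a\mid X)$.
Let $Q_{*,a}(x):=E[Y\mid X=x,A=a]$ and $\psi_{*,a}:=E[Q_{*,a}(X)]$.
To cover all estimands at once, let $\psi_*:=\sum_a c_a\psi_{*,a}$, where $(c_0,c_1)$ is $(1,0)$ or $(0,1)$ for a mean counterfactual outcome and $(-1,1)$ for the average treatment effect (ATE).
Throughout, $a$ ranges over the arms with $c_a\neq0$.

I write $Pf:=\int f\intd P$, $\|f\|_{q,P}:=(P|f|^q)^{1/q}$ and $\|f\|_q:=\|f\|_{q,P_*}$.
For $S\subseteq\{1,\ldots,n\}$, let $P_S$ be the empirical distribution of $(V_i)_{i\in S}$ and $w_S:=|S|/n$.
The empirical distribution of the full sample is $P_n$.
Fix $\alpha\in(0,1)$, and let $z$ be the $(1-\alpha)$-quantile of the standard Gaussian density $\phi$.
Suprema over function classes are assumed to be measurable.

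The AIPW transformation of a function $Q$ of $X$ is
\begin{equation} \label{eq: transform}
\mathcal T_a(Q):=\frac{\ind(A=a)Y}{\pi_*(a\mid X)}+\xi_aQ(X),\qquad \xi_a:=1-\frac{\ind(A=a)}{\pi_*(a\mid X)}.
\end{equation}
Note that $E[\xi_a\mid X]=0$.
Given estimators $\tilde Q_a$ fitted on the whole sample, the non-cross-fit estimators $\tilde\psi$ and $\tilde\sigma^2$ are the mean and the variance of $\sum_ac_a\mathcal T_a(\tilde Q_a)$ under $P_n$.

For cross-fitting, partition $\{1,\ldots,n\}$ into folds $I_1,\ldots,I_K$, and put $w_k:=|I_k|/n$ and $m:=\min_k|I_k|$.
Let $\mathcal G_k$ be the $\sigma$-field generated by the data outside $I_k$ and by any algorithmic randomness, which is independent of the data.
The estimators $\hat Q_{k,a}$ are $\mathcal G_k$-measurable.
With $\hat\psi_k$ and $\hat\sigma_k^2$ the mean and the variance of $\sum_ac_a\mathcal T_a(\hat Q_{k,a})$ under $P_{I_k}$, the cross-fit estimators are $\hat\psi:=\sum_kw_k\hat\psi_k$ and $\hat\sigma^2:=\sum_kw_k\hat\sigma_k^2$.

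Let $Q_{\#,a}$ be deterministic functions, possibly depending on $n$, that approximate the outcome model estimators. Define
\[
D:=\sum_ac_a\mathcal T_a(Q_{\#,a})-\psi_*,\qquad\sigma_\#^2:=P_*D^2.
\]
For either pair of estimators $(\check\psi,\check\sigma)$, let $\sigma_\dagger^2:=E[\check\sigma^2]$ and
\[
\err(\check\psi,\check\sigma):=\left|\Pr\{n^{1/2}(\check\psi-\psi_*)\leq z\check\sigma\}-(1-\alpha)\right|+\frac{|\sigma_\dagger-\sigma_\#|}{\sigma_\#}.
\]
Since $|z\phi(z)|\leq1$, the quantity studied by \citet{Qiu2025} satisfies
\[
\left|\Pr\{n^{1/2}(\check\psi-\psi_*)\leq z\check\sigma\}-(1-\alpha)-\phi(z)z\frac{\sigma_\dagger-\sigma_\#}{\sigma_\#}\right|\leq\err(\check\psi,\check\sigma).
\]
It therefore suffices to bound $\err$, which I do under the following conditions.

\begin{condition}[Nonzero variance] \label{cond: variance}
$\sigma_\#\geq\underline\sigma$ for a constant $\underline\sigma>0$.
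\end{condition}

\begin{condition}[Treatment positivity] \label{cond: positivity}
$\pi_*\in[\tau_\pi,1-\tau_\pi]$ for a constant $\tau_\pi>0$.
\end{condition}

\begin{condition}[Bounded outcome model] \label{cond: bounded}
The functions $Q_{\#,a}$ and, almost surely, the outcome model estimators are bounded in absolute value by a constant $M$.
\end{condition}

\begin{condition}[Fourth moment] \label{cond: moment}
$E[\ind(A=a)Y^4]\leq L$ for a constant $L$.
\end{condition}

These follow from the conditions of \citet{Qiu2025}.
Condition~1 there says that the efficient influence function has positive variance.
This variance is a lower bound for $\sigma_\#^2$, because that function is orthogonal to every $\xi_ag(X)$.
(For the ATE, that condition must refer to the ATE's own influence function; otherwise $\sigma_\#$ could be zero.)
Conditions~\ref{cond: positivity} and \ref{cond: bounded} are contained in Conditions~3 and 4 there.
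Condition~5 there makes $P_*\mathcal T_a(\hat Q_{k,a})^4$ finite, which gives Condition~\ref{cond: moment} by \eqref{eq: transform}; without cross-fitting, $Y$ is assumed bounded anyway.

I use $\const$ for a positive constant that depends only on $(\alpha,\underline\sigma,\tau_\pi,M,L)$ and may change at each appearance.
In big-O statements, $n\to\infty$, the constants in all conditions are fixed, and $K$ may vary with $n$ in any way.

\section{Berry-Esseen-type bounds} \label{sec: bounds}

\subsection{Cross-fit procedure}

Let $e_k:=\max_a\|\hat Q_{k,a}-Q_{\#,a}\|_2$.
All proofs are in the Supplementary Material.

\begin{theorem}[Non-asymptotic bound for the cross-fit Wald-CI] \label{thm: CV}
Under Conditions~\ref{cond: variance}--\ref{cond: moment}, for any constants $\delta_1,\ldots,\delta_K\geq0$,
\[
\err(\hat\psi,\hat\sigma)\leq\const\left[m^{-1/2}+\sum_{k=1}^K\left\{w_k^{1/2}\delta_k+\Pr(e_k>\delta_k)\right\}\right].
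\]
\end{theorem}

Any tail bound for $e_k$ now yields a rate.
The next two conditions are Conditions~6 and 7 of \citet{Qiu2025}.

\begin{condition}[Exchangeable sample splitting] \label{cond: exchangeable}
For every $k$, $|I_k|=n/K$, and the law of $\hat Q_{k,a}$ does not depend on $k$.
\end{condition}

\begin{condition}[Approximate sub-Weibull tail of $\hat Q_{k,a}$] \label{cond: CV tail}
For constants $\hat a_1,\hat b_1,\hat d_1\geq0$ and $\hat c_1,\hat q_1>0$, a rate $\hat r_1(n)>0$, and all $k$, $a$ and $t>0$,
\[
\Pr\{\|\hat Q_{k,a}-Q_{\#,a}\|_2>t\,\hat r_1(n)\}\leq\hat a_1n^{\hat d_1}\exp(-\hat c_1t^{\hat q_1})+\hat b_1(\log n/n)^{1/2}.
\]
\end{condition}

\begin{corollary}[Rates for the cross-fit Wald-CI] \label{coro: CV}
Under Conditions~\ref{cond: variance}--\ref{cond: exchangeable},
\begin{equation} \label{eq: rate1}
\err(\hat\psi,\hat\sigma)=\bigO\Big(K^{2/3}\sum_a\{E\|\hat Q_{k,a}-Q_{\#,a}\|_2^2\}^{1/3}+(K/n)^{1/2}\Big).
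\end{equation}
If Condition~\ref{cond: CV tail} also holds, then
\begin{equation} \label{eq: rate2}
\err(\hat\psi,\hat\sigma)=\bigO\Big(K^{1/2}\hat r_1(n)(\log n)^{1/\hat q_1}+K(\log n/n)^{1/2}\Big).
\end{equation}
\end{corollary}

Corollary~\ref{coro: CV} implies Theorem~1 of \citet{Qiu2025}, for both arms and for the ATE.
That theorem has $(K\log n/n)^{1/2}$ in place of the last term of \eqref{eq: rate1}.
In \eqref{eq: rate2}, it has an extra factor $(\log n)^{1/2}$ in the first term, and an additional term coming from a second tail condition (Condition~8 there) that is not needed here.

When $K$ is small, an even shorter argument gives a faster rate than \eqref{eq: rate1}.

\begin{proposition}[Linear rate without tail conditions] \label{prop: linear}
Under Conditions~\ref{cond: variance}--\ref{cond: exchangeable},
\[
\err(\hat\psi,\hat\sigma)\leq\const K^2\Big(\max_kE[e_k]+n^{-1/2}\Big).
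\]
\end{proposition}

\subsection{Non-cross-fit procedure}

Let $N(\epsilon,\mathcal F,d)$ be the smallest number of $d$-balls of radius $\epsilon$ that cover $\mathcal F$.
The next two conditions are Conditions~10 and 11 of \citet{Qiu2025}.

\begin{condition}[Uniform entropy] \label{cond: entropy}
$|Y|\leq M$, and $\tilde Q_a$ lies almost surely in a class $\mathcal F_a$ of functions bounded by $M$.
Moreover $J(1)<\infty$, where
\[
J(\delta):=\max_a\int_0^\delta\{1+\log N_a(\epsilon)\}^{1/2}\intd\epsilon,\qquad N_a(\epsilon):=\sup_\mu N(\epsilon M,\mathcal F_a,L_2(\mu)),
\]
and $\mu$ ranges over finitely discrete probability measures.
\end{condition}

\begin{condition}[Approximate sub-Weibull tail of $\tilde Q_a$] \label{cond: tail}
For constants $\tilde a_1,\tilde b_1,\tilde d_1\geq0$ and $\tilde c_1,\tilde q_1>0$, a rate $\tilde r_1(n)>0$, and all $a$ and $t>0$,
\[
\Pr\{\|\tilde Q_a-Q_{\#,a}\|_2>t\,\tilde r_1(n)\}\leq\tilde a_1n^{\tilde d_1}\exp(-\tilde c_1t^{\tilde q_1})+\tilde b_1n^{-1/2}\log n.
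\]
\end{condition}

\begin{theorem}[Non-asymptotic bound for the non-cross-fit Wald-CI] \label{thm: nonCV}
Under Conditions~\ref{cond: variance}--\ref{cond: moment} and \ref{cond: entropy}, for any $\delta>0$ and with $h:=J(\delta)/\delta+(\log n)^{1/2}$,
\[
\err(\tilde\psi,\tilde\sigma)\leq\const\left[\delta h+\frac{h^2}{n^{1/2}}+\sum_a\Pr(\|\tilde Q_a-Q_{\#,a}\|_2>M\delta)\right].
\]
\end{theorem}

\begin{corollary}[Rates for the non-cross-fit Wald-CI] \label{coro: nonCV}
Under the conditions of Theorem~\ref{thm: nonCV}, for any $\delta>0$, possibly depending on $n$,
\[
\err(\tilde\psi,\tilde\sigma)=\bigO\left(\Delta(\delta)+J(2\delta)+\frac{J^2(2\delta)}{\delta^2n^{1/2}}+\delta(\log n)^{1/2}+\frac{\log n}{n^{1/2}}\right),
\]
where $\Delta(\delta):=\sum_aE\|\tilde Q_a-Q_{\#,a}\|_2^2/\delta^2$.
If Condition~\ref{cond: tail} also holds, one may instead take $\Delta(\delta):=n^{\tilde d_1}\exp[-\tilde c_1\{2\delta M/\tilde r_1(n)\}^{\tilde q_1}]$.
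\end{corollary}

Corollary~\ref{coro: nonCV} implies Theorem~3 of \citet{Qiu2025}.
That theorem has $\delta\log n$ in place of $\delta(\log n)^{1/2}$.
It also adds to $\Delta(\delta)$ either $\sum_a(E\|\tilde Q_a-Q_{\#,a}\|_2^2)^{1/3}$ or a term coming from a second tail condition (Condition~12 there).

\subsection{Interpretation and comparison of the bounds}

The nonlinear remainder of the studentized estimator changes the outcome of the test only when it exceeds the distance between the linear term and the critical value.
A tail bound for the remainder ignores the fact that this distance is rarely small.
To use that fact, one needs some data that are independent of the remainder, and the cross-fit remainder depends on every observation.
However, the part of it evaluated on one half of a fold does not depend on the other half of that fold, because neither half was used to fit $\hat Q_{k,a}$.
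This is the observation behind Theorem~\ref{thm: CV} and Proposition~\ref{prop: linear}.

It also settles a point in the original derivation.
There, Theorem~1 is deduced from a non-asymptotic bound (Theorem~S1) that contains the term $\sum_k|I_k|^{-1/2}=K^{3/2}n^{-1/2}$ and, in the sub-Weibull case, the term $Kn^{-1/2}\log n$.
These can exceed the stated rates, the first when $K$ grows quickly and the second when $\hat r_1(n)$ is small.
Neither term arises here, so the stated rates hold without further restrictions.

\section{Discussion}

Theorems~\ref{thm: CV} and \ref{thm: nonCV} hold for every $n$, and Theorem~\ref{thm: CV} allows unequal folds.
The constant $\const$ depends on neither the learner, the folds, nor the function class.
I have not tracked its dependence on $(\alpha,\underline\sigma,\tau_\pi,M,L)$, whereas the supplement of \citet{Qiu2025} displays such constants term by term.
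That paper also analyzes the second-order behavior and the sign of $\sigma_\dagger-\sigma_\#$.
Those are separate results, which I neither use nor reprove.
I do not know the best dependence on $K$ in the cross-fit bounds.

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\begin{center}
\LARGE Supplementary Material
\end{center}

\section{Proof}

Both theorems are proved in three steps: (1) compare the studentized estimator with a linear statistic $W$, (2) bound the remainder by a sum with one term per half-fold, and (3) apply Lemma~\ref{lemma: halves}.
Conditions~\ref{cond: variance}--\ref{cond: moment} are in force throughout.

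\subsection{General preliminary results}

By \eqref{eq: transform}, replacing each $Q_{\#,a}$ by a function $Q_a$ bounded by $M$ changes $D$ into $D+H$, where $H=\sum_ac_a\xi_a(Q_a-Q_{\#,a})$.
Since $E[\xi_a\mid X]=0$ and $|\xi_a|\leq1/\tau_\pi$,
\begin{equation} \label{eq: basic}
P_*D=P_*H=0,\qquad|H|\leq\const\sum_a|Q_a-Q_{\#,a}|,\qquad\|D\|_4+\|D+H\|_4\leq\const.
\end{equation}
I also use the fact that i.i.d.\ centered variables satisfy $E(\zeta_1+\cdots+\zeta_j)^4\leq3j^2E\zeta_1^4$.

Let $W_S:=\sum_{i\in S}D(V_i)/(\sigma_\#n^{1/2})$, $W:=W_{\{1,\ldots,n\}}$ and $\phi_s(x):=\phi(x/s)/s$.
The Berry-Esseen Theorem \citep[Section~XVI.5 in][]{Feller1971} bounds the Kolmogorov distance between $w_S^{-1/2}W_S$ and the standard Gaussian by $3P_*|D|^3/(\sigma_\#^3|S|^{1/2})$.
Hence, for every nonempty $S$ and every interval $U$,
\begin{equation} \label{eq: BE}
\left|\Pr(W_S\in U)-\int_U\phi_s(y)\intd y\right|\leq\const|S|^{-1/2},\qquad s:=w_S^{1/2}.
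\end{equation}
For either pair of estimators, define the remainder
\[
\rho:=\left|\frac{n^{1/2}(\check\psi-\psi_*)}{\sigma_\#}-W\right|+|z|\left|\frac{\check\sigma}{\sigma_\#}-1\right|.
\]
The events $\{n^{1/2}(\check\psi-\psi_*)\leq z\check\sigma\}$ and $\{W\leq z\}$ agree whenever $|W-z|>\rho$.
Also, $|x-\sigma_\#|\leq\const|x^2-\sigma_\#^2|$ for all $x\geq0$.
Therefore
\begin{equation} \label{eq: reduction}
\err(\check\psi,\check\sigma)\leq\const n^{-1/2}+\Pr(|W-z|\leq\rho)+\const E|\check\sigma^2-\sigma_\#^2|.
\end{equation}

When $m\geq2$, split each fold into two \emph{halves} whose sizes differ by at most one, so that each has at least a third of the fold's points.
Below, $B$ ranges over the $2K$ halves, $I_k$ is the fold containing $B$, and $B':=I_k\setminus B$.
The case $K=1$ is allowed.

\begin{lemma}[Half-fold anti-concentration] \label{lemma: halves}
For each half $B$, let $R_B\geq0$ be determined by $\mathcal G_k$ and $(V_i)_{i\in B}$, with $E[R_B^2\mid\mathcal G_k]\leq v_B^2$ for a constant $v_B\geq0$.
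Then
\[
\Pr\Big(|W-z|\leq\sum_BR_B\Big)\leq\const t,\qquad t:=m^{-1/2}+\sum_Bv_B.
\]
\end{lemma}

\begin{proof}
Let $p:=4/3$ and $f_u(x):=u^{-1}(1+|x|/u)^{-p}$ for $u>0$.
Then $\int f_u=6$, $f_u\leq1/u$, and the sets $\{f_u>\lambda\}$ are intervals.
Integrating \eqref{eq: BE} over $\lambda\in(0,1/u)$ gives, for all real $x$,
\begin{equation} \label{eq: smooth}
Ef_u(x+W_S)\leq\int f_u(y)\phi_s(y-x)\intd y+\frac{\const}{u|S|^{1/2}},\qquad s=w_S^{1/2}.
\end{equation}
In particular,
\begin{equation} \label{eq: large S}
Ef_u(x+W_S)\leq\const\quad\text{if }|S|\geq n/2\text{ and }u\geq n^{-1/2}.
\end{equation}

Consider the weighted $L_p$ norm $\|R\|_\star:=\{E[|R|^pf_t(W-z)]\}^{1/p}$.
By \eqref{eq: large S}, $\|1\|_\star\leq\const$.
I claim that $\|R_B\|_\star\leq\const v_B$.
Given this, put $R:=\sum_BR_B$.
Since $\ind(|W-z|\leq R)\leq t(1+R/t)^pf_t(W-z)$, the triangle inequality yields
\[
\Pr(|W-z|\leq R)\leq t\,\|1+R/t\|_\star^p\leq t\Big(\const+\const\sum_Bv_B/t\Big)^p\leq\const t.
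\]

To prove the claim, write $W=W_T+W_B+W_{B'}$, where $T$ is the complement of $I_k$, and let $s:=w_{B'}^{1/2}$.
The sum $W_{B'}$ is independent of $(R_B,W_T,W_B)$, so \eqref{eq: smooth} applies conditionally with $S=B'$ and $u=t$.
As $t^2|B'|\geq1/3$ and $E[R_B^p]\leq v_B^p$, this gives
\[
\|R_B\|_\star^p\leq6\sup_yE[R_B^p\,\phi_s(W_T+W_B-y)]+\const v_B^p.
\]
Now $\phi_s\leq\const f_s$, and $f_s(x+x')\leq(1+|x'|/s)^pf_s(x)$ because $1+|x|/s\leq(1+|x+x'|/s)(1+|x'|/s)$.
Moreover, $W_B$ is independent of $\mathcal G_k$, and $EW_B^4\leq\const w_B^2\leq\const s^4$.
H\"older's inequality with exponents $3/2$ and $3$ therefore gives
\begin{align*}
E[R_B^p\,\phi_s(W_T+W_B-y)\mid\mathcal G_k]
&\leq\const f_s(W_T-y)\,E[R_B^2\mid\mathcal G_k]^{2/3}\,\{E(1+|W_B|/s)^4\}^{1/3}\\
&\leq\const v_B^p\,f_s(W_T-y).
\end{align*}
Finally, $Ef_s(W_T-y)\leq\const$.
This is \eqref{eq: large S} if $|T|\geq n/2$; otherwise $s^2\geq1/6$, and $f_s$ is bounded by $6^{1/2}$.
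\end{proof}

\subsection{Results for the cross-fit AIPW procedure}

\begin{proof}[Proof of Theorem~\ref{thm: CV}]
Let $H_k:=\sum_ac_a\xi_a(\hat Q_{k,a}-Q_{\#,a})$ and $D_k:=D+H_k$. Then
\[
\hat\psi-\psi_*=P_nD+\sum_kw_kP_{I_k}H_k,\qquad\hat\sigma^2=\sum_kw_k\{P_{I_k}D_k^2-(P_{I_k}D_k)^2\}.
\]
By \eqref{eq: basic}, $\sigma_\dagger\leq\const$, so $\err\leq\const$ and the case $m=1$ is trivial.
For $m\geq2$, define
\[
U_B:=|P_BD_k^2-\sigma_\#^2|+(P_BD_k)^2,\qquad Z_B:=n^{1/2}|P_BH_k|+U_B.
\]
Each $P_{I_k}$ is a mixture of the empirical distributions of its two halves.
The triangle and Jensen inequalities thus give
\begin{equation} \label{eq: decomposition}
|\hat\sigma^2-\sigma_\#^2|\leq\sum_Bw_BU_B,\qquad\rho\leq\const\sum_Bw_BZ_B.
\end{equation}
Given $\mathcal G_k$, the functions $H_k$ and $D_k$ are fixed and the data in $B$ are i.i.d.
By \eqref{eq: basic}, the conditional $L_2$ norms of $P_BH_k$, $(P_B-P_*)D_k^2$ and $(P_BD_k)^2$ are at most $\const e_k|B|^{-1/2}$, $\const|B|^{-1/2}$ and $\const|B|^{-1}$, respectively.
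Also $|P_*D_k^2-\sigma_\#^2|\leq\|H_k\|_2\|D+D_k\|_2\leq\const e_k$. Hence
\begin{equation} \label{eq: moments}
E[U_B^2\mid\mathcal G_k]^{1/2}\leq\const(e_k+m^{-1/2}),\qquad E[Z_B^2\mid\mathcal G_k]^{1/2}\leq\const(w_B^{-1/2}e_k+m^{-1/2}).
\end{equation}

Apply Lemma~\ref{lemma: halves} with $R_B:=\const w_BZ_B\ind(e_k\leq\delta_k)$ and $v_B:=\const(w_k^{1/2}\delta_k+w_km^{-1/2})$.
Since $\rho\leq\sum_BR_B$ unless $e_k>\delta_k$ for some $k$,
\[
\Pr(|W-z|\leq\rho)\leq\const\Big(m^{-1/2}+\sum_kw_k^{1/2}\delta_k\Big)+\sum_k\Pr(e_k>\delta_k).
\]
By \eqref{eq: decomposition} and \eqref{eq: moments},
\begin{equation} \label{eq: bias}
E|\hat\sigma^2-\sigma_\#^2|\leq\const\Big(m^{-1/2}+\sum_kw_kE[e_k]\Big),
\end{equation}
and $E[e_k]\leq\delta_k+2M\Pr(e_k>\delta_k)$.
Substitute these bounds into \eqref{eq: reduction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro: CV}]
Here $w_k=1/K$ and $m=n/K$.
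For \eqref{eq: rate1}, take $\delta_k=w_k^{-1/6}(E[e_k^2])^{1/3}$.
By Markov's inequality, the $k$th summand in Theorem~\ref{thm: CV} is at most $2(w_kE[e_k^2])^{1/3}$, and $e_k^2\leq\sum_a\|\hat Q_{k,a}-Q_{\#,a}\|_2^2$.
For \eqref{eq: rate2}, take $\delta_k=\hat r_1(n)\{(\hat d_1+1)\hat c_1^{-1}\log n\}^{1/\hat q_1}$, so that $\Pr(e_k>\delta_k)\leq2\hat a_1/n+2\hat b_1(\log n/n)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: linear}]
Again assume $m\geq2$.
The weights in \eqref{eq: decomposition} sum to one, so $|W-z|\leq\rho$ implies $|W-z|\leq\const Z_B$ for some $B$.
Since $W_{B'}$ is independent of $(Z_B,W-W_{B'})$, \eqref{eq: BE} and \eqref{eq: moments} give
\[
\Pr(|W-z|\leq\const Z_B)\leq\const K^{1/2}(E[Z_B]+n^{-1/2})\leq\const K(E[e_k]+n^{-1/2}).
\]
Sum over the $2K$ halves, and use \eqref{eq: reduction} and \eqref{eq: bias}.
\end{proof}

\subsection{Results for the non-cross-fit AIPW procedure}

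I use two textbook inequalities.
\begin{itemize}
\item \emph{Hoeffding's inequality} \citep{Hoeffding1963}.
If the $\zeta_i$ are independent and centered with $|\zeta_i|\leq b_i$, then $\Pr(|\sum_i\zeta_i|>x)\leq2\exp\{-x^2/(2\sum_ib_i^2)\}$.
\item \emph{Dudley's inequality} \citep[Theorem~8.1.6 in][]{Vershynin2018}.
Let $G$ be a centered process on a pseudometric space $(\mathcal H,d)$ of diameter at most $\ell$, with $\Pr\{|G(f)-G(f')|>x\}\leq2\exp\{-x^2/(2d(f,f')^2)\}$ for all $x>0$.
Then, with probability at least $1-2\exp(-u^2)$, $\sup_{f,f'}|G(f)-G(f')|$ is at most an absolute constant times $\int_0^\ell\{\log N(\epsilon,\mathcal H,d)\}^{1/2}\intd\epsilon+u\ell$.
\end{itemize}

\begin{lemma} \label{lemma: chaining}
Assume Condition~\ref{cond: entropy}.
Let $g:=\tilde Q_a-Q_{\#,a}$ and $r:=\delta+hn^{-1/2}$, with $\delta$ and $h$ as in Theorem~\ref{thm: nonCV}.
Outside an event of probability at most $\Pr(\|g\|_2>M\delta)+5/n$,
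\[
\|g\|_{2,P_n}\leq\const r\qquad\text{and}\qquad n^{1/2}|P_n(\xi_ag)|\leq\const rh.
\]
\end{lemma}

\begin{proof}
Rescale so that $M=1$.
Then $g$ lies in the class $\mathcal F:=\mathcal F_a-Q_{\#,a}$, whose members are bounded by $2$.
Since $N_a$ is non-increasing, so is $J(u)/u$, and $\log N_a(\delta)\leq\{J(\delta)/\delta\}^2\leq h^2-\log n$.

\medskip\noindent\textbf{Step 1: the empirical norm.}
Let $P_n'$ be the empirical distribution of an independent sample $X_1',\ldots,X_n'$, and let $\Lambda(f):=\|f\|_{2,P_n}-\|f\|_{2,P_n'}$.
Condition on the unordered pairs $\{X_i,X_i'\}$.
For a fixed $f$ with $|f|\leq2$, the number $b^2:=P_nf^2+P_n'f^2$ is then fixed, and the variables $\zeta_i:=f(X_i)^2-f(X_i')^2$ have fixed magnitudes and independent symmetric signs.
Since $nb|\Lambda(f)|\leq|\sum_i\zeta_i|$ and $\sum_i\zeta_i^2\leq4nb^2$, Hoeffding's inequality shows that $|\Lambda(f)|>3hn^{-1/2}$ with probability at most $2\exp(-h^2)$.

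Cover $\mathcal F$ by $N_a(\delta)$ balls of radius $\delta$ in $L_2((P_n+P_n')/2)$, with centers truncated to $[-2,2]$.
Moving a function to its center changes $\Lambda$ by at most $2\delta$, so
\[
\Pr\{\Lambda(g)>2\delta+3hn^{-1/2}\}\leq2N_a(\delta)\exp(-h^2)\leq2/n.
\]
Given the original data and $g$, on the event $\{\|g\|_2\leq\delta,\ \|g\|_{2,P_n}>4r\}$, Markov's inequality shows that $\|g\|_{2,P_n'}\leq2\delta$ with probability at least $3/4$.
In that case $\Lambda(g)>2\delta+4hn^{-1/2}$.
The event therefore has probability at most $(4/3)(2/n)\leq3/n$.

\medskip\noindent\textbf{Step 2: the empirical mean.}
Condition on $X_1,\ldots,X_n$.
The values of $\xi_a$ at the $n$ observations are then independent, centered, and bounded by $1/\tau_\pi$.
By Hoeffding's inequality, $G(f):=\tau_\pi n^{1/2}P_n(\xi_af)$ satisfies the hypothesis of Dudley's inequality for the $L_2(P_n)$ distance.
The set $\mathcal H:=\{f\in\mathcal F:\|f\|_{2,P_n}\leq4r\}\cup\{0\}$ has diameter at most $8r$, and it is covered by $1+N_a(\epsilon/2)$ balls of radius $\epsilon$ centered in $\mathcal H$.
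Thus, with probability at least $1-2/n$,
\[
\sup_{f\in\mathcal H}|G(f)|\leq\const\{J(4r)+r(\log n)^{1/2}\}\leq\const rh,
\]
where I used $J(4r)\leq4rJ(\delta)/\delta$.
By Step~1, $g\in\mathcal H$ outside an event of probability at most $\Pr(\|g\|_2>\delta)+3/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: nonCV}]
Let $H:=\sum_ac_a\xi_a(\tilde Q_a-Q_{\#,a})$, so that $\tilde\psi-\psi_*=P_nD+P_nH$.
Let $\Omega$ be the event that the conclusion of Lemma~\ref{lemma: chaining} holds for each $a$.
On $\Omega$, $\|H\|_{2,P_n}\leq\const r$ and $n^{1/2}|P_nH|\leq\const rh$.

Let $\sigma_n$ be the standard deviation of $D$ under $P_n$.
A standard deviation is a seminorm, so $|\tilde\sigma-\sigma_n|\leq\|H\|_{2,P_n}$.
Moreover, $\sigma_n$ is the estimator $\hat\sigma$ for a single fold with $\hat Q_{1,a}=Q_{\#,a}$.
By \eqref{eq: decomposition} and \eqref{eq: moments} for that case,
\[
|\tilde\sigma-\sigma_\#|\leq\|H\|_{2,P_n}+\const\sum_BU_B,\qquad E[U_B^2]\leq\const/n,
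\]
where $B$ ranges over the two halves of the sample and $U_B$ depends only on $(V_i)_{i\in B}$.

Since $h\geq1$, on $\Omega$ we have $\rho\leq\sum_BR_B$ with $R_B:=\const(rh+U_B)$.
Lemma~\ref{lemma: halves} with $K=1$, together with $rh\geq n^{-1/2}$, gives
\[
\Pr(|W-z|\leq\rho)\leq\const rh+\Pr(\Omega^c).
\]
Because $Y$ is bounded, so are $\tilde\sigma$, $\sigma_\#$ and $H$. Hence
\[
E|\tilde\sigma^2-\sigma_\#^2|\leq\const E|\tilde\sigma-\sigma_\#|\leq\const\{r+\Pr(\Omega^c)+n^{-1/2}\}.
\]
The theorem follows from \eqref{eq: reduction}, the bound on $\Pr(\Omega^c)$ from Lemma~\ref{lemma: chaining}, and $rh=\delta h+h^2n^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro: nonCV}]
Apply Theorem~\ref{thm: nonCV} with $2\delta$ in place of $\delta$.
Then $2\delta h=J(2\delta)+2\delta(\log n)^{1/2}$ and $h^2\leq J^2(2\delta)/\delta^2+2\log n$.
Bound $\Pr(\|\tilde Q_a-Q_{\#,a}\|_2>2M\delta)$ by Markov's inequality, or by Condition~\ref{cond: tail} with $t=2M\delta/\tilde r_1(n)$.
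\end{proof}

\end{document}
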